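\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,geometry}
\usepackage[authoryear,round]{natbib}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem*{assumption*}{Assumption}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Finite-window sampling]{Finite-window sampling\\ and point-to-set correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sampler draws the variables of a graphical model one at a time, conditioning each on the earlier draws within a fixed distance. On sparse random graphs, it is expected to succeed exactly when point-to-set correlations decay. Necessity was known for pairwise interactions that are strictly positive and conditionally negative definite. We prove the equivalence for every balanced interaction of any arity, provided that the Gibbs measure is balanced and locally approximated by the tree. Hard constraints are allowed, so the result covers proper colorings. We also give a formula for the sampler's error, and show by example that the equivalence can fail when degrees are fixed.
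\end{abstract}
\maketitle

\section{Introduction}

Any distribution can be sampled one variable at a time, by conditioning each variable on all those drawn before it. In practice these conditional distributions are out of reach, and a natural shortcut is to condition only on the earlier variables that lie nearby. Masked diffusions with a finite window take this shortcut, and so does belief-propagation-guided decimation. In this paper, we determine when it is harmless for a large class of models on sparse random graphs.

For an illustration, consider a random system of parity equations in $N$ bits. Each equation involves three bits, and each bit appears in $\gamma$ equations on average. Suppose that a fraction $t$ of the bits has been drawn, and let $y$ be the probability that the next bit can be deduced. Since neighborhoods look like trees,
\begin{equation}
y=1-\exp\left(-\gamma\,(t+(1-t)y)^{2}\right).\label{eq:parity}
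\end{equation}
An observer who sees only the nearby draws attains the smallest solution of (\ref{eq:parity}). One who is also shown all distant bits attains the largest. The gap between them is a \emph{point-to-set correlation}.

The sampler never has access to all distant bits, so it is not obvious that this gap should matter. Two observations show that it does. First, each $y$ solves (\ref{eq:parity}) for at most one $t$. If the smallest solution moved continuously with $t$, it would pass through every solution, and there would be no gap. A gap therefore forces a jump. Second, a jump is costly. Shortly before it, the earlier draws already determine many bits that the sampler treats as free. This is the Maxwell construction of \citet{mmu}. Both observations rely on the fact that a single number describes the observer's knowledge.

The same picture has long been expected to hold for other models. It goes back to \citet{mrs}, and was developed by \citet{rs}, \citet{gdkz} and \citet{bgkm}. Recently, \citet{hlm} formulated it for pairwise interactions with constant row sums on Erd\H{o}s--R\'enyi graphs, under a second moment condition. They prove that decay of point-to-set correlations implies success. They prove the converse under two further restrictions: the interaction must be strictly positive, and strictly negative definite on vectors whose entries sum to zero. Their argument uses the variational formula for the entropy due to \citet{ckpz}. The restrictions exclude proper colorings, which are their leading example, as well as ferromagnetic and indefinite interactions.

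We remove both restrictions and allow interactions of any arity (Proposition \ref{prop:main}). The sampler succeeds if and only if point-to-set correlations decay for almost every $t$. Otherwise, its relative entropy from the target is at least $(\Delta-o(1))N$ for every window, where $\Delta$ is an explicit positive constant.

The main work is a statement about trees, which needs no variational formula. In general, the observer's knowledge is a statistical experiment, and experiments are only partially ordered. We replace the two observations above by three steps. The first shows that if $\Delta=0$, then knowledge grows gradually when variables are revealed at a slowly increasing rate. Here we use a Bethe potential, in the spirit of \citet{kymp}. The second shows that distant variables then rule out no value that the nearby draws leave possible. This step handles hard constraints, through a count of pivotal vertices as in \citet{russo}. The third carries dominance in the order of \citet{blackwell} backwards from $t=1$, in the manner of the sliding method of \citet{bn}. A few extra revealed variables pay for each small loss along the way, a trade that recalls \citet{ag}.

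\section{The Model}

We first describe the distributions to be sampled. We then define the sampler and the correlations that govern its performance, and close with examples. Throughout, $H$, $I$ and $D$ denote entropy, mutual information and relative entropy, in natural logarithms.

\subsection{Preliminaries: factor models}

Fix an alphabet $\Omega=\{1,\dots,q\}$, an arity $k\geq2$ and an average degree $\gamma>0$. An \emph{interaction} is a random function $\psi:\Omega^{k}\to[0,\infty)$. It has finitely many realizations, and its law is invariant under permutations of the arguments. We require it to be \emph{balanced}: for every realization, every $j$ and every $x\in\Omega$,
\[
q^{1-k}\sum_{z\in\Omega^{k}:\,z_{j}=x}\psi(z)=1.
\]
The value $1$ is only a normalization. Zeros of $\psi$ are \emph{hard constraints}.

The random graph $G$ has vertices $1,\dots,N$. Independently, each set $a$ of $k$ vertices is a \emph{constraint} with probability $\gamma(k-1)!/N^{k-1}$, in which case it receives its own copy $\psi_{a}$ of $\psi$. The Gibbs measure is
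\[
\mu_{G}(x)=\frac{1}{Z}\prod_{a}\psi_{a}(x_{a}),\qquad x\in\Omega^{N},
\]
whenever the normalizing constant $Z$ is positive. We call $x_{i}$ the \emph{spin} at $i$. Two vertices are adjacent if they share a constraint, and $B(i,\ell)$ is the ball of radius $\ell$ around $i$.

\begin{assumption*}
As $N\to\infty$, $Z>0$ with probability tending to one, and:

\noindent(1) under $\mu_{G}$, the empirical distribution of the spins converges in probability to the uniform distribution;

\noindent(2) for each $\ell$, the marginal of $\mu_{G}$ on $B(1,\ell)$ and the Gibbs measure on $B(1,\ell)$ formed from the constraints that meet $B(1,\ell-1)$ are at a total variation distance that tends to zero in probability.
\end{assumption*}

When $k=2$ and $\psi$ is deterministic, this is the model of \citet{hlm}, and their second moment condition (Condition 1) implies the Assumption. Positivity of $Z$ and part (1) follow from items (i) and (iii) of that condition and Markov's inequality. They establish part (2) while proving their Theorem 1, following \citet{gm}. We use the Assumption only to pass from $G$ to a tree.

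\subsection{Finite-window sampling}

Give the vertices independent uniform marks $U_{i}\in[0,1)$, and visit them in increasing order of their marks. Let
\[
A(i)=\{j\in B(i,\ell)\mid U_{j}<U_{i}\}.
\]

\begin{defn}
The \emph{window-$\ell$ sampler} draws from
\[
\hat{\mu}_{\ell}(x)=\prod_{i=1}^{N}\mu_{G}\left(x_{i}\mid x_{A(i)}\right),
\]
where conditionals on null events are defined arbitrarily. Its \emph{error} is
\[
D_{N}(\ell)=\frac{1}{N}\E\left[\mathbf{1}\{Z>0\}\,D(\mu_{G}\,\|\,\hat{\mu}_{\ell})\right].
\]
\end{defn}

The expectation is over the graph and the marks. By symmetry, any fixed order gives the same error.

The neighborhood of a vertex in $G$ converges to the following random tree with root $o$. Every vertex has a Poisson$(\gamma)$ number of child constraints. Each of these carries a copy of $\psi$ and has $k-1$ child vertices. The spin $X_{o}$ is uniform. Given the spin $x$ at a vertex, each of its child constraints $a$ independently draws its children's spins from $q^{1-k}\psi_{a}(x,\cdot)$. Depth is counted in generations of vertices.

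Each vertex $v$ again has a uniform mark $U_{v}$, and it is \emph{pinned at rate $t$} if $U_{v}<t$. The tree, its functions and its marks form the \emph{environment}. The environment is always observed, and we omit it from the notation. By balance, it is independent of $X_{o}$. Define
\begin{align*}
h_{\ell}(t) & =H\left(X_{o}\mid\text{spins pinned at rate }t\text{ at depths }1,\dots,\ell\right),\\
g_{\ell}(t) & =H\left(X_{o}\mid\text{the same spins, and all spins at depth at least }\ell\right).
\end{align*}
As $\ell$ grows, $h_{\ell}$ decreases to a limit $h$, and $g_{\ell}$ increases to a limit $g$. Both limits are nonincreasing in $t$, and $g\leq h$.

\begin{defn}
\emph{Point-to-set correlations decay at $t$} if $h(t)=g(t)$.
\end{defn}

In the notation of \citet{hlm}, $\lim_{\ell}I_{\infty}(\ell,t)=(1-t)(h(t)-g(t))$. Finally, let
\[
H_{*}=\log q-\frac{\gamma}{k}\,\E\Big[q^{-k}\sum_{z}\psi(z)\log\psi(z)\Big],\qquad\Delta=\int_{0}^{1}h(t)\,dt-H_{*}.
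\]
The number $H_{*}$ is the Bethe prediction for the entropy of $\mu_{G}$ per vertex. Thus $\Delta$ compares the uncertainty that the sampler faces with the uncertainty that the target should have.

\subsection{Examples}

\subsubsection{Colorings and Potts models}

Let $k=2$. Proper colorings correspond to $\psi(x,x')\propto\mathbf{1}\{x\neq x'\}$. Potts models correspond to $\psi(x,x')\propto\exp(\beta\mathbf{1}\{x=x'\})$. All are balanced. The converse of \citet{hlm} applies to the Potts models with $-\infty<\beta<0$.

\subsubsection{Constraints of higher arity}

The example in the Introduction has $q=2$, $k=3$ and $\psi(z)=2\cdot\mathbf{1}\{z_{1}+z_{2}+z_{3}\equiv b \bmod 2\}$ for a random bit $b$. Hypergraph coloring and not-all-equal satisfiability are also balanced. Ordinary $k$-SAT is not.

\subsubsection{Success without decay}\label{subsec:cubic}

The following model lies outside our class, and shows that the equivalence we seek is not universal. Take cubic graphs whose girth tends to infinity. Put a bit on each of the $N$ edges, and require even parity at each vertex. Two bits are adjacent if their edges meet. The uniform measure on solutions has entropy at least $(N/3)\log2$, since there are $2N/3$ equations.

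Let $y_{\ell}(t)$ be the probability that the pinned bits within distance $\ell$ on one side of an edge fail to determine it through the local equations. Then $y_{0}=1$ and $y_{\ell+1}=1-(1-(1-t)y_{\ell})^{2}$. Hence $y_{\ell}$ decreases to $(1-2t)_{+}/(1-t)^{2}$, and the square of this limit has integral $1/3$. By the identity (\ref{eq:chain}) below, the limiting error is at most $(\int y_{\ell}^{2}-1/3)\log2$, which vanishes as $\ell\to\infty$. This reflects the familiar optimality of iterative erasure decoding for cycle codes.

However, the bits at distance $\ell$ from an edge determine it, so the analogue of $g$ is zero. The average entropy of a bit given its window is at least $(\log2)/3$ for every $\ell$, by the chain rule. The sampler therefore succeeds although correlations do not decay.

\section{Results}

We begin with the characterization and reduce it to a statement about the tree. The next three subsections prove that statement, following the three steps described in the Introduction.

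\subsection{When does the sampler succeed?}

\begin{prop}\label{prop:main}
Let $\psi$ be any balanced interaction, and suppose that the Assumption holds.

\noindent(i) If point-to-set correlations decay at almost every $t$, then $\lim_{\ell}\limsup_{N}D_{N}(\ell)=0$.

\noindent(ii) Otherwise, $\Delta>0$ and $\liminf_{N}D_{N}(\ell)\geq\Delta$ for every $\ell$.

\noindent(iii) In either case, if $N^{-1}\log Z\to\log q$ in probability, then $\lim_{\ell}\lim_{N}D_{N}(\ell)=\Delta$.
\end{prop}

Part (i) is essentially due to \citet{hlm}. Part (ii) is the converse that was missing. It also applies to any other rule that draws $x_{i}$ as a function of $x_{A(i)}$, even one that knows the whole graph, because the true conditionals minimize the relative entropy. The substance of (ii) is the strict inequality $\Delta>0$, which comes from the next result.

\begin{prop}\label{prop:tree}
For every balanced interaction and every $\gamma>0$, $\Delta\geq0$. If $\Delta=0$, then $h(t)=g(t)$ at every $t\in(0,1)$ at which $h$ is right-continuous.
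\end{prop}

This proposition does not use the Assumption. Since $h$ is monotone, it leaves at most countably many exceptional values of $t$.

\begin{proof}[Proof of Proposition \ref{prop:main}]
All expectations include the indicator of $Z>0$. From the definition of $\hat{\mu}_{\ell}$,
\begin{equation}
D(\mu_{G}\,\|\,\hat{\mu}_{\ell})=\sum_{i}H\left(X_{i}\mid X_{A(i)}\right)-H(\mu_{G}).\label{eq:chain}
\end{equation}
Given $U_{i}=t$, each other vertex of $B(i,\ell)$ belongs to $A(i)$ independently with probability $t$. The ball converges in law to the first $\ell$ generations of the tree, where the Gibbs measure is the law of the spins described above. Conditional entropy is bounded and continuous. By part (2) of the Assumption, the expected sum in (\ref{eq:chain}), divided by $N$, therefore converges to $\int h_{\ell}$.

Next, $H(\mu_{G})$ is the sum over $i$ of the entropy of $X_{i}$ given all earlier spins. Conditioning also on all spins at distance at least $\ell$ from $i$ lowers each term. By the Markov property, the resulting term depends only on the marginal on $B(i,\ell)$. Hence $\liminf_{N}N^{-1}\E H(\mu_{G})\geq\int g_{\ell}$. It follows that $\limsup_{N}D_{N}(\ell)\leq\int(h_{\ell}-g_{\ell})$, which gives (i).

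For an upper bound on the entropy, write
\[
H(\mu_{G})=\log Z-\sum_{a}\E_{\mu_{G}}\log\psi_{a}(X_{a}).
\]
The function $\log\psi_{a}$ is bounded on the support of $\mu_{G}$, and degrees are uniformly integrable. By part (2) of the Assumption, the expected sum, divided by $N$, converges to $\log q-H_{*}$.

Let $Z_{\varepsilon}$ be the contribution to $Z$ from assignments whose empirical distribution is within $\varepsilon$ of uniform. Put $\bar{\psi}=\E\psi$ and $p_{N}=\gamma(k-1)!/N^{k-1}$. The expected weight of such an assignment is
\[
\prod_{|a|=k}\left(1+p_{N}(\bar{\psi}(x_{a})-1)\right)\leq\exp\Big(p_{N}\sum_{|a|=k}(\bar{\psi}(x_{a})-1)\Big)\leq e^{O(\varepsilon N+1)},
\]
because $\bar{\psi}$ has mean one under the uniform distribution. By part (1), $Z\leq2Z_{\varepsilon}$ with probability tending to one. Markov's inequality then gives $N^{-1}\log Z\leq\log q+O(\varepsilon)$ with probability tending to one. On $\{Z>0\}$, $|\log Z|$ is at most a constant times the number of vertices and constraints, so $N^{-1}\log Z$ is uniformly integrable. Letting $\varepsilon\to0$,
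\[
\limsup_{N}N^{-1}\E H(\mu_{G})\leq H_{*},
\]
and the limit equals $H_{*}$ under the hypothesis of (iii). Thus $\liminf_{N}D_{N}(\ell)\geq\int h_{\ell}-H_{*}\geq\Delta$, and under that hypothesis $D_{N}(\ell)\to\int h_{\ell}-H_{*}$. This gives (iii). Finally, if $h\neq g$ on a set of positive measure, then $\Delta>0$ by Proposition \ref{prop:tree}, which gives (ii).
\end{proof}

\subsection{Gradual learning}

From now on we work on the tree. A \emph{schedule} is a nondecreasing sequence $(t_{n})_{n\in\mathbb{Z}}$ in $[0,1]$. It defines three families of observations.
\begin{itemize}
\item $V_{n}(v)$ consists of the environment strictly below the vertex $v$ and, for each $d\geq1$, the spins $d$ generations below $v$ that are pinned at rate $t_{n-d}$.
\item $W_{n}(v)$ consists of $V_{n}(v)$ and $U_{v}$, together with $X_{v}$ if $U_{v}<t_{n}$.
\item $C_{n}(a)$ consists of $\psi_{a}$ and of $W_{n}(u)$ for each child $u$ of the constraint $a$.
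\end{itemize}
Thus $V_{n+1}(v)$ is the list of the $C_{n}(a)$ over the child constraints of $v$. Each observation \emph{refines} its predecessor, meaning that the predecessor is a function of it.

We regard $V_{n}$, $W_{n}$ and $C_{n}$ as observations of a single uniform spin $X$. For $C_{n}(a)$, this is the spin of the parent of $a$. When $C$ appears in a formula together with $V$ or $W$, it comes from an additional child constraint, and so is independent of them given $X$.

Our main schedule starts at a rate $s\in(0,1)$ and rises slowly:
\begin{equation}
t_{n}=\min\{1,\,s+n_{+}/M\},\qquad n_{+}=\max\{n,0\}.\label{eq:schedule}
\end{equation}
For $n\leq0$, the observations show exactly the spins pinned at rate $s$.

\begin{prop}\label{prop:gradual}
We have $\Delta\geq0$. If $\Delta=0$, then for every $s\in(0,1)$, the schedule (\ref{eq:schedule}) satisfies
\[
\lim_{M\to\infty}\ \sup_{n}\,I(X;V_{n+1}\mid V_{n})=0.
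\]
\end{prop}

The proof follows a potential along the schedule. Its total increase is known. At each step it gains at least the value of the new pins, plus a term that measures the dependence between the news arriving from two different constraints. When $\Delta=0$, the pins account for the whole increase, so this dependence must be small. The next result says that two independent pieces of news about the same spin can be nearly uncorrelated only if they are nearly worthless.

\begin{prop}\label{prop:two}
Let $Y'$ refine an observation $Y$ of $X$, and let $(Y_{1},Y_{1}')$ and $(Y_{2},Y_{2}')$ be copies that are independent given $X$. For every $\varepsilon>0$ there is $\eta>0$, depending only on $\varepsilon$ and $q$, such that $I(Y_{1}';Y_{2}'\mid Y_{1},Y_{2})\leq\eta$ implies $I(X;Y'\mid Y)\leq\varepsilon$.
\end{prop}

We prove Proposition \ref{prop:two} in the Appendix.

\begin{proof}[Proof of Proposition \ref{prop:gradual}]
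Consider any schedule. Draw $\psi$, then spins $(X_{1},\dots,X_{k})$ from $q^{-k}\psi$, and then independently an observation $Y_{j}$ of type $W_{n}$ of each $X_{j}$. Let $e_{n}$ be the relative entropy of the law of $(\psi,Y_{1},\dots,Y_{k})$ from the product of its marginals. Define
\[
\Phi_{n}=\gamma I(X;C_{n}\mid W_{n})-(1-t_{n})I(X;V_{n+1})+\frac{\gamma}{k}e_{n}.
\]

\emph{Step 1: one increment.} Refine $Y_{1},\dots,Y_{k}$ to observations $Y_{j}'$ of type $W_{n+1}$, one at a time. By the chain rule, the $j$th refinement raises the relative entropy by the mutual information, given $Y_{j}$, between $Y_{j}'$ and everything else. This is smallest when the other observations are not yet refined. Since the law of $\psi$ is permutation invariant,
\[
e_{n+1}-e_{n}\geq kI(W_{n+1};C_{n}\mid W_{n})=k\left[I(X;C_{n}\mid W_{n})-I(X;C_{n}\mid W_{n+1})\right].
\]
The equality uses independence given $X$. Also, $W_{n+1}$ shows $X$ with probability $t_{n+1}$ and is otherwise equivalent to $V_{n+1}$. Hence
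\[
I(X;C_{n+1}\mid W_{n+1})-I(X;C_{n}\mid W_{n+1})=(1-t_{n+1})I(X;C_{n+1}\mid C_{n},V_{n+1}).
\]
Combining the two displays gives
\begin{equation}
\Phi_{n+1}-\Phi_{n}\geq(t_{n+1}-t_{n})I(X;V_{n+1})+(1-t_{n+1})B_{n},\label{eq:increment}
\end{equation}
where
\[
B_{n}=\gamma I(X;C_{n+1}\mid C_{n},V_{n+1})-I(X;V_{n+2}\mid V_{n+1}).
\]

Index the child constraints by superscripts. Since $\gamma\cdot\gamma^{d-1}/(d-1)!=d\cdot\gamma^{d}/d!$,
\[
B_{n}=\sum_{d\geq1}\frac{e^{-\gamma}\gamma^{d}}{d!}\left[d\,I\left(X;C_{n+1}^{1}\mid C_{n}^{1:d}\right)-I\left(X;C_{n+1}^{1:d}\mid C_{n}^{1:d}\right)\right].
\]
The refinements are independent given $X$ and $C_{n}^{1:d}$, so every bracket is nonnegative. The bracket for $d=2$ equals
\[
J_{n}=I\left(C_{n+1}^{1};C_{n+1}^{2}\mid C_{n}^{1},C_{n}^{2}\right).
\]
Thus $B_{n}\geq c_{\gamma}J_{n}$, where $c_{\gamma}=e^{-\gamma}\gamma^{2}/2$. Moreover, $B_{n}\geq0$ and independence given $X$ imply
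\begin{equation}
I(X;V_{n+2}\mid V_{n+1})\leq\gamma I(X;C_{n+1}\mid C_{n}).\label{eq:VC}
\end{equation}

\emph{Step 2: the total increase.} First apply (\ref{eq:increment}) to the auxiliary schedule $\min\{s,n_{+}/M\}$. Its potential is zero at $n=0$, where no spin is observed. As $n\to\infty$, its observations increase to those that show all spins pinned at rate $s$. Relative entropy is continuous along increasing $\sigma$-fields, so its potential converges to the value $\Phi_{0}$ of the main schedule. Then apply (\ref{eq:increment}) to the main schedule. Once $t_{n}=1$, $W_{n}$ shows $X$ and $\Phi_{n}=\log q-H_{*}$.

The intervals $[t_{n},t_{n+1})$ of the two schedules partition $[0,1)$. If $t$ lies in such an interval, then $V_{n+1}$ includes the spins at depths $1,\dots,\ell$ that are pinned at rate $(t-\ell/M)_{+}$. Therefore the terms $(t_{n+1}-t_{n})I(X;V_{n+1})$ of the two schedules sum to at least
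\[
\log q-\int_{0}^{1}h_{\ell}\left((t-\ell/M)_{+}\right)dt\geq\log q-\int_{0}^{1}h_{\ell}(t)\,dt-\frac{\ell\log q}{M}.
\]
Summing (\ref{eq:increment}), we obtain for the main schedule
\[
0\leq c_{\gamma}\sum_{n\geq0}(1-t_{n+1})J_{n}\leq\int_{0}^{1}h_{\ell}(t)\,dt-H_{*}+\frac{\ell\log q}{M}.
\]
Let $M\to\infty$ and then $\ell\to\infty$. This shows that $\Delta\geq0$, and that the sum tends to zero if $\Delta=0$.

\emph{Step 3: small steps.} Suppose that $\Delta=0$, and fix $\beta>0$. Over the indices with $t_{n+1}\leq1-\beta$, $J_{n}$ tends to zero uniformly. By Proposition \ref{prop:two}, so does $I(X;C_{n+1}\mid C_{n})$. For the other indices, $C_{n+1}$ adds no information about $X$ when all $k-1$ children are pinned at rate $t_{n}$. Hence
\[
I(X;C_{n+1}\mid C_{n})\leq(k-1)(\beta+1/M)\log q.
\]
Since $\beta$ is arbitrary, (\ref{eq:VC}) completes the proof.
\end{proof}

\subsection{Hard constraints}

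With hard constraints, distant spins might exclude a value that the pinned spins merely make very unlikely. Entropy barely registers this difference, but Blackwell's order does. We now show that the difference does not arise when $\Delta=0$.

Fix $s\in(0,1)$. Consider the assignments to the subtree of $v$ that make every constraint positive, differ from the true spins at finitely many vertices, and agree with them at all proper descendants pinned at rate $s$. Let $S_{v}$ be the set of values that these assignments take at $v$. Put $\bar{S}_{v}=\{X_{v}\}$ if $U_{v}<s$, and $\bar{S}_{v}=S_{v}$ otherwise. Then
\begin{equation}
S_{v}=\bigcap_{a}\Big\{x\ \Big|\ \psi_{a}(x,z)>0\text{ for some }z\in\prod_{u}\bar{S}_{u}\Big\},\label{eq:sets}
\end{equation}
where $a$ ranges over the child constraints of $v$, and $u$ over the children of $a$.

Let $\kappa_{v}^{\ell}$ be the posterior of $X_{v}$ given $V_{0}(v)$ and all spins at least $\ell$ generations below $v$. By backward martingale convergence, it tends to a limit $\kappa_{v}$, which is the posterior given the intersection of these $\sigma$-fields. In particular, $H(X_{v}\mid\kappa_{v})=g(s)$.

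\begin{prop}\label{prop:supports}
Suppose that $\Delta=0$. For almost every $s$, both $\kappa_{o}$ and the posterior of $X_{o}$ given $V_{0}(o)$ almost surely have support $S_{o}$.
\end{prop}

If $\psi$ is strictly positive, then $S_{o}=\Omega$ and the result is immediate. In general, the idea is that an excluded value at the root typically requires excluded values at two or more distant vertices. Small posterior probabilities of excluded values are therefore roughly squared on their way to the root. This is the step that has no counterpart in the example of Section \ref{subsec:cubic}. It uses the fact that a vertex is childless with positive probability.

\begin{proof}[Proof of Proposition \ref{prop:supports}]
The set $S_{o}$ is the union over $\ell$ of the supports of $\kappa_{o}^{\ell}$. Almost surely, the support of a posterior can only grow when information is removed. Hence $S_{o}$ is contained in $\supp\kappa_{o}$, which is contained in the support of the posterior given $V_{0}(o)$. It remains to show that this last support lies in $S_{o}$.

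\emph{Step 1: few vertices are pivotal.} The recursion (\ref{eq:sets}) computes $\bar{S}_{o}$ from the sets $\bar{S}_{v}$ at depth $m\geq1$. Call a vertex $v$ at depth $m$ \emph{pivotal} if substituting $\Omega$ and $\{X_{v}\}$ for $\bar{S}_{v}$ gives different results. This event depends neither on $U_{v}$ nor on anything below $v$. Let $N_{m}$ be the number of pivotal vertices at depth $m$.

The function $f(s)=\E|\bar{S}_{o}|$ is nonincreasing, and so is differentiable almost everywhere. Fix a point $s$ of differentiability. Suppose that some pivotal vertex $v$ at depth at most $m$ is childless and has $U_{v}\in[s,s+\eta)$. Raising the rate to $s+\eta$ changes $\bar{S}_{v}$ from $\Omega$ to $\{X_{v}\}$ and enlarges no other set, so $\bar{S}_{o}$ strictly shrinks. The expected number of such vertices is $\eta e^{-\gamma}\sum_{j\leq m}\E N_{j}$. The expected number of pairs of them is $O(\eta^{2})$ for fixed $m$. Letting $\eta\to0$ gives $e^{-\gamma}\sum_{j\leq m}\E N_{j}\leq|f'(s)|$. This holds for all $m$, so $\E N_{m}\to0$.

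\emph{Step 2: contraction.} Use the schedule (\ref{eq:schedule}). Let $\mu_{n,v}$ be the posterior of $X_{v}$ given $W_{n}(v)$, and define
\[
b_{n,v}=\mu_{n,v}(X_{v}),\qquad r_{n,v}=\frac{\mu_{n,v}(\Omega\setminus\bar{S}_{v})}{b_{n,v}},\qquad L_{n}=\E\,r_{n,o}^{\theta}.
\]
As for any posterior, $\E[1/b_{n,v}]\leq q$. We claim that there are $m$, $\theta\in(0,1/2]$ and $K>0$, independent of $n$ and $M$, such that
\begin{equation}
L_{n+m}\leq\tfrac{1}{2}L_{n}+KL_{n}^{2}\qquad\text{for all }n\in\mathbb{Z}.\label{eq:contract}
\end{equation}

Let $T$ be the tree cut at depth $m$, and let $|T|$ be its number of vertices. Below, $u,v,w$ range over depth $m$. The posterior $\mu_{n+m,o}$ is the root marginal of the weights
\[
\prod_{a\in T}\psi_{a}(z_{a})\prod_{v}\mu_{n,v}(z_{v}),
\]
where $z$ ranges over assignments to $T$ that agree with the spins observed above depth $m$. These include all spins there that are pinned at rate $s$. Suppose that $z$ has positive weight and $z_{o}\notin\bar{S}_{o}$. By (\ref{eq:sets}), $z_{v}\notin\bar{S}_{v}$ for some $v$. If there is only one such $v$, it is pivotal.

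Let $R$ be the largest ratio between positive values of $\psi$. Dividing by the weight of the true assignment,
\[
r_{n+m,o}\leq(qR)^{|T|}\Big[\sum_{v\text{ pivotal}}r_{n,v}\prod_{w\neq v}\frac{1}{b_{n,w}}+\sum_{u\neq v}r_{n,u}r_{n,v}\prod_{w\neq u,v}\frac{1}{b_{n,w}}\Big].
\]
Condition on $T$, its spins, its marks above depth $m$, and the sets $\bar{S}_{v}$ at depth $m$. This determines which vertices are pivotal. The subtrees at depth $m$ remain independent, and the law of the subtree of $v$ depends only on $(X_{v},\bar{S}_{v})$. Let $p$ be the smallest positive probability of a value of $(X_{o},\bar{S}_{o})$. The conditional mean of $r_{n,v}^{\theta}$ is at most $L_{n}/p$. By Jensen's inequality, that of $b_{n,w}^{-\theta}$ is at most $(q/p)^{\theta}$. Since $x\mapsto x^{\theta}$ is subadditive,
\[
L_{n+m}\leq\E\left[(q^{2}R/p)^{\theta|T|}N_{m}\right]\frac{L_{n}}{p}+\E\left[(q^{2}R/p)^{\theta|T|}|T|^{2}\right]\frac{L_{n}^{2}}{p^{2}}.
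\]
A Poisson tree of bounded depth has finite exponential moments of every order, so both expectations are finite. By Step 1, choose $m$ with $\E N_{m}\leq p/4$. By dominated convergence, choose $\theta$ so that the first expectation is at most $p/2$. This proves (\ref{eq:contract}).

\emph{Step 3: backward induction.} By Pinsker's inequality,
\[
\E\|\mu_{n+1,o}-\mu_{n,o}\|_{1}\leq\frac{2}{M}+\sqrt{2I(X;V_{n+1}\mid V_{n})}.
\]
By Proposition \ref{prop:gradual}, this tends to zero uniformly in $n$. The bound $\E[1/b_{n,o}]\leq q$ shows that $b_{n,o}$ is rarely small and that $r_{n,o}^{\theta}$ is bounded in $L^{2}$, uniformly in $n$ and $M$. Hence $\sup_{n}|L_{n+1}-L_{n}|\to0$.

Let $c=1/(9K)$, and take $M$ so large that $|L_{n+1}-L_{n-m}|\leq c/2$ for all $n$. When $t_{n}=1$, we have $L_{n}=0$. If $L_{n+1}\leq c$, then $L_{n-m}\leq3c/2$, and (\ref{eq:contract}) gives $L_{n}\leq3c/4+9Kc^{2}/4=c$. By induction, $L_{0}\leq c$. But $L_{-m}=L_{0}$, so (\ref{eq:contract}) now gives $L_{0}\leq(1/2+1/9)L_{0}$. Thus $L_{0}=0$.

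The event $U_{o}\geq s$ has positive probability and is independent of everything else. On it, $\mu_{0,o}$ is the posterior given $V_{0}(o)$, and $\bar{S}_{o}=S_{o}$. That posterior is therefore supported in $S_{o}$.
\end{proof}

\subsection{Irrelevance of distant spins}

A \emph{labeled observation} is an observation of $X$ together with a function of it, the label, which is a subset of $\Omega$ containing $X$. For labeled observations $Y$ and $Q$, write $Y\succeq Q$ if some randomized map that preserves labels sends $Y$ to a variable with the same law as $Q$, given each value of $X$. Then $H(X\mid Y)\leq H(X\mid Q)$.

Let $Y^{+\delta}$ be the observation that shows $Y$ and, with independent probability $\delta$, also shows $X$. It keeps the label of $Y$.

\begin{prop}\label{prop:repair}
Let $Q$ be a labeled observation whose label is the support of its posterior. For every $\delta\in(0,1)$ there is $\varepsilon>0$ with the following property. If $Y'$ refines $Y$ and has the same label, $I(X;Y'\mid Y)\leq\varepsilon$, and $Y'\succeq Q$, then $Y^{+\delta}\succeq Q$.
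\end{prop}

A small chance of seeing $X$ thus turns an approximate simulation of $Q$ into an exact one. The proof is in the Appendix. Exactness matters because we apply the result once for every step of the schedule, and approximation errors would accumulate.

\begin{proof}[Proof of Proposition \ref{prop:tree}]
Proposition \ref{prop:gradual} gives $\Delta\geq0$. Suppose that $\Delta=0$. Fix a continuity point $s$ of $h$ at which the conclusion of Proposition \ref{prop:supports} holds, and use the schedule (\ref{eq:schedule}).

By that proposition, $S_{v}$ is a function of $V_{0}(v)$, and hence of every $V_{n}(v)$. It is also the support of $\kappa_{v}$. Label $V_{n}(v)$ and $\kappa_{v}$ by $S_{v}$. Let $\bar{\kappa}_{v}$ be the point mass at $X_{v}$ if $U_{v}<s$, and let it be $\kappa_{v}$ otherwise. Label $W_{n}(v)$ and $\bar{\kappa}_{v}$ by $\bar{S}_{v}$. We first note that
\begin{equation}
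W_{n}\succeq\bar{\kappa}\quad\Longrightarrow\quad V_{n+1}\succeq\kappa.\label{eq:propagate}
\end{equation}
Indeed, Bayes' rule on the tree expresses $\kappa_{v}^{\ell+1}$ in terms of the $\kappa_{u}^{\ell}$ at the children. Since $\kappa_{u}(X_{u})>0$ almost surely, we may let $\ell\to\infty$ to get
\[
\kappa_{v}(x)\propto\prod_{a}\sum_{z}\psi_{a}(x,z)\prod_{u}\bar{\kappa}_{u}(z_{u}).
\]
Given $V_{n+1}(v)$, convert each $W_{n}(u)$ independently into a copy of $\bar{\kappa}_{u}$, and apply this formula. The result has the law of $\kappa_{v}$ given $X_{v}$. By (\ref{eq:sets}), its support is $S_{v}$. This proves (\ref{eq:propagate}).

Fix $\tau\in(s,1)$ and put $\delta=(\tau-s)/(1-s)$. Take $\varepsilon$ from Proposition \ref{prop:repair} with $Q=\kappa$. By Proposition \ref{prop:gradual}, for all large $M$ we have $I(X;V_{n+2}\mid V_{n})\leq\varepsilon$ for every $n$. We show by backward induction that
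\[
V_{n+1}\succeq\kappa\qquad\text{whenever }t_{n}\geq\tau.
\]
If $t_{n}=1$, then $W_{n}$ shows both $X$ and the label. Hence $W_{n}\succeq\bar{\kappa}$, and (\ref{eq:propagate}) applies.

Now suppose that $t_{n}\geq\tau$ and $V_{n+2}\succeq\kappa$. Proposition \ref{prop:repair} gives $V_{n}^{+\delta}\succeq\kappa$. When $U_{o}<s$, $W_{n}$ determines $\bar{\kappa}$. Given $U_{o}\geq s$, it shows $V_{n}$, and it also shows $X$ on the independent event $U_{o}<\tau$, which has conditional probability $\delta$. It can therefore simulate $V_{n}^{+\delta}$, and hence $\kappa$. Thus $W_{n}\succeq\bar{\kappa}$, and (\ref{eq:propagate}) completes the induction.

Take the least $n$ with $t_{n}\geq\tau$. Every spin shown by $V_{n+1}$ is pinned at rate $t_{n}\leq\tau+1/M$. Therefore
\[
h(\tau+1/M)\leq H(X\mid V_{n+1})\leq H(X\mid\kappa)=g(s).
\]
Letting $M\to\infty$ and $\tau\downarrow s$ gives $h(s)\leq g(s)$. So $h(s)=g(s)$ for almost every $s$. Finally, suppose that $h$ is right-continuous at $t$. Along such points $s\downarrow t$, we have $g(t)\geq g(s)=h(s)\to h(t)$. Since $g\leq h$, it follows that $h(t)=g(t)$.
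\end{proof}

\section{Conclusion}

For balanced models on sparse random graphs, a finite window suffices exactly when distant spins add nothing to the pinned ones. The tree statement behind this equivalence depends neither on the sign of the interaction nor on its positivity.

That statement connects two other lines of work. \citet{ap} show that the analogue of $\int h$ on a regular tree, the percolative entropy, bounds the entropy of locally convergent Gibbs measures from above, with equality under strong spatial mixing. In our setting, Proposition \ref{prop:main} gives a necessary and sufficient condition for equality. \citet{acgp} call the identity $h=g$ boundary irrelevance, and use it to compute the entropy of the stochastic block model. Proposition \ref{prop:tree} goes in the opposite direction, from an entropy identity to boundary irrelevance.

Two cases remain outside our analysis. Random $k$-SAT, the setting of \citet{mrs}, is not balanced. Its environment is informative about the spins, and our finite labels do not capture this information. We also do not treat graphs with fixed degrees. Section \ref{subsec:cubic} shows that an extension to them must place some restriction on the hard constraints.

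\appendix

\section{Proofs about observations}

All observations take values in standard Borel spaces, so conditional laws exist.

\subsection{Proof of Proposition \ref{prop:two}}

Let $\nu$ and $\nu'$ be the posteriors given $Y$ and $Y'$, with subscripts for the two copies. Let $\E_{0}$ denote expectation when the copies are independent, each with its marginal law. Relative to that product law, the true joint law has density $q\langle\nu_{1}',\nu_{2}'\rangle$. The law that makes $Y_{1}'$ and $Y_{2}'$ independent given $(Y_{1},Y_{2})$, while keeping their conditional marginals and the law of $(Y_{1},Y_{2})$, has density
\[
q\,\frac{\langle\nu_{1}',\nu_{2}\rangle\langle\nu_{1},\nu_{2}'\rangle}{\langle\nu_{1},\nu_{2}\rangle}.
\]
Both densities are zero where the denominator vanishes, since $\supp\nu'\subseteq\supp\nu$ almost surely. The relative entropy between these two laws is $J=I(Y_{1}';Y_{2}'\mid Y_{1},Y_{2})$.

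Define $w_{xy}=\nu(x)\nu'(y)-\nu(y)\nu'(x)$, and let $w=(w_{xy})_{x<y}$. Its Euclidean norm is at most one. The Binet--Cauchy identity says that
\[
\langle\nu_{1},\nu_{2}\rangle\langle\nu_{1}',\nu_{2}'\rangle-\langle\nu_{1}',\nu_{2}\rangle\langle\nu_{1},\nu_{2}'\rangle=\langle w_{1},w_{2}\rangle.
\]
Put $\Sigma=\E[ww^{\top}]$. Since $\langle\nu_{1},\nu_{2}\rangle\leq1$, Pinsker's inequality gives
\[
\sqrt{2J}\geq\E_{0}|\langle w_{1},w_{2}\rangle|\geq\E_{0}\langle w_{1},w_{2}\rangle^{2}=\tr\Sigma^{2}\geq\frac{(\tr\Sigma)^{2}}{q^{2}}=\frac{(\E|w|^{2})^{2}}{q^{2}}.
\]
Also, $\nu(x)-\nu'(x)=\sum_{y}w_{xy}$, so $|\nu-\nu'|^{2}\leq2q|w|^{2}$. Thus $\E|\nu-\nu'|^{2}$ is small when $J$ is. The claim follows because $I(X;Y'\mid Y)=\E[H(\nu)-H(\nu')]$ and entropy is uniformly continuous on the simplex. \qed

\subsection{Proof of Proposition \ref{prop:repair}}

Let $Q_{x}$ be the law of $Q$ given $X=x$. Let $\bar{Q}$ be its unconditional law, and let $\nu_{y}$ be the posterior at the outcome $y$. Then $Q_{x}(dy)=q\nu_{y}(x)\bar{Q}(dy)$, and $\nu_{y}(x)>0$ exactly when $x$ belongs to the label of $y$.

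Given $Y$, draw a copy of $Y'$ from its conditional law given $Y$, and apply the map that witnesses $Y'\succeq Q$. Let $P_{x}$ be the law of the result given $X=x$. Both operations preserve labels, so $P_{x}$ and $Q_{x}$ give each label the same probability. The joint laws of $X$ with the true and the redrawn $Y'$ are at relative entropy $I(X;Y'\mid Y)$. By Pinsker's inequality, for every $x$,
\[
\|P_{x}-Q_{x}\|_{TV}\leq\eta:=q\sqrt{\varepsilon/2}.
\]

Let $E_{x}$ be a positive set in the Hahn decomposition of $P_{x}-(1+\delta/2)Q_{x}$, chosen among the outcomes whose label contains $x$. Then $Q_{x}(E_{x})\leq2\eta/\delta$. On those outcomes, $\bar{Q}$ is absolutely continuous with respect to $Q_{x}$. Hence $\bar{Q}(E_{x})$ tends to zero with $\eta$, uniformly over $Y$ and $Y'$. Put $E=\bigcup_{x}E_{x}$. For every $x$,
\[
P_{x}(E)\leq q\bar{Q}(E)+\eta\leq\eta',
\]
where $\eta'$ depends only on $Q$, $\delta$ and $\varepsilon$, and tends to zero with $\varepsilon$.

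For each label $S$ of positive probability, let $m_{S}$ be the probability measure on outcomes with label $S$ that is proportional to $\min_{x\in S}\nu_{y}(x)\,\bar{Q}(dy)$. There are finitely many labels, so there is a constant $K_{Q}$ with $m_{S}\leq K_{Q}Q_{x}$ for all $S$ and all $x\in S$. Modify the simulation as follows. If its outcome lies in $E$ and has label $S$, replace it by a draw from $m_{S}$. For $\varepsilon$ small enough, the resulting laws satisfy
\[
\tilde{P}_{x}\leq(1+\delta/2+\eta'K_{Q})\,Q_{x}\leq(1+\delta)\,Q_{x}.
\]

It follows that $\rho_{x}=Q_{x}-(1-\delta)\tilde{P}_{x}$ is a nonnegative measure. It gives each label $\delta$ times its probability under $Q_{x}$. When $Y^{+\delta}$ does not show $X$, use the modified simulation. When it shows $X=x$ and has label $S$, draw from $\rho_{x}$ conditioned on the label $S$. This map preserves labels, and given $X=x$ its output has law $(1-\delta)\tilde{P}_{x}+\rho_{x}=Q_{x}$. \qed

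\end{document}
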